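\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Almost fixed curves and centralizers]
{Almost fixed curves and centralizers of finite groups of mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang showed that a finite group of mapping classes has infinite
centralizer once it almost fixes two curves that are far apart in the
curve complex. We give a short proof by taking a Hausdorff limit of
almost fixed curves. It uses neither hierarchies nor the hyperbolicity
of the curve complex.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a connected orientable surface of genus $\gamma$ with
$p$ punctures, where $3\gamma+p\geq 4$. We write $\Mod(S)$ for its
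mapping class group and $C(S)$ for its graph of curves; Section 3
recalls the definitions. For a subgroup $H$ of $\Mod(S)$ and $R\geq 0$,
put
\[
C_H^R=\{\nu\in C(S):\diam(H\cdot\nu)\leq R\}.
\]

\begin{mainthm}
For each $R\geq 0$ there is a constant $D$, depending only on $R$ and
the topological type of $S$, with the following property. If $H$ is a
finite subgroup of $\Mod(S)$ and $\diam(C_H^R)\geq D$, then $H$
preserves a multicurve and has infinite centralizer in $\Mod(S)$.
\end{mainthm}

Taking $R=6\delta$, where $\delta$ is the hyperbolicity constant of
$C(S)$, gives the Main Theorem of Liang \cite{Liang}, whose motivation
was the study of segment stabilizers in limiting actions on
$\mathbb R$-trees. Liang's proof combines a counting argument in the
marking graph with the hierarchies of Masur and Minsky \cite{MM2} and an
argument of Tao \cite{Tao}. In related work, Durham \cite{Durham} shows
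that almost fixed points in Teichm\"uller space lie near fixed points,
and Tang \cite{Tang} shows that, for a regular cover, circumcenters of
deck group orbits in the curve complex lie near lifted curves. None of
these results is used here.

Our proof rests on one observation. If two sequences of curves go to
infinity in $C(S)$ at bounded distance from each other, then their
Hausdorff limits have the same minimal sublaminations, whether or not
these fill $S$. So if $C_H^R$ is unbounded, $H$ preserves a lamination.
Closing up a leaf gives an invariant multicurve, and the twist about it
commutes with $H$. The constant $D$ is uniform because there are only
finitely many $H$ up to conjugacy. The argument gives no explicit value
for $D$.

Several of the ideas are borrowed. Following a limit lamination along a
path in $C(S)$, one edge at a time, is the method of Kobayashi
\cite{Kobayashi} and Luo (see \cite{MM1}) for showing that $C(S)$ has
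infinite diameter; there the lamination is chosen to fill. Hausdorff
limits also appear in Hamenst\"adt's description of the boundary of
$C(S)$ \cite{Ham}. Closing up a leaf along a short transversal is
classical (see \cite{CEG,CB}), and we only need to do it equivariantly.
The final multitwist and the appeal to Nielsen realization both occur in
\cite{Liang}.

Section 2 proves the closing lemma, which is used twice. Section 3 fixes
the definitions and quotes the standard facts we need about $\Mod(S)$.
Section 4 proves the Main Theorem.

\section{The key lemma}

Let $X$ be a complete oriented hyperbolic surface of finite area. A
simple closed curve in $X$ is \emph{essential} if it bounds neither a
disc nor a once-punctured disc. A \emph{lamination} is a nonempty compact
subset of $X$ that is a disjoint union of complete simple geodesics, its
\emph{leaves}. It is \emph{minimal} if it has no proper sublamination.
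Convergence of laminations refers to the Hausdorff metric. We use three
textbook facts; see \cite[Chapter 4]{CEG} or \cite[Chapters 3 and 4]{CB}.

\begin{enumerate}
\item[(L1)] Every sequence of simple closed geodesics has a subsequence
converging to a lamination.
\item[(L2)] If $\lambda_n\to\lambda$ and points $x_n\in\lambda_n$
converge to $x$, then the tangent line of $\lambda_n$ at $x_n$ converges
to that of $\lambda$ at $x$. In particular, the tangent lines of a single
lamination vary continuously.
\item[(L3)] Every lamination has a minimal sublamination, and in a
minimal lamination every half-leaf is dense.
\end{enumerate}
Together (L2) and (L3) give the following recurrence property.
\begin{enumerate}
\item[(L4)] If a geodesic arc crosses a minimal lamination $\mu$
transversely at an interior point $x$, then every half-leaf of $\mu$
crosses the arc transversely, arbitrarily near $x$, at arbitrarily late
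times.
\end{enumerate}

\begin{lemma}\label{key}
Let $G$ be a finite group of orientation-preserving isometries of $X$,
and let $\lambda$ be a $G$-invariant lamination. Then every neighborhood
$U$ of $\lambda$ contains a nonempty, finite, $G$-invariant family of
disjoint essential simple closed curves.
\end{lemma}

\begin{proof}
If $\lambda$ has a closed leaf, take its $G$-orbit. Assume it has none.
Choose $0<A\leq 1$ so small that each cusp has an embedded horocyclic
neighborhood of area $A$ whose closure misses $\lambda$. Shrink $U$ to
miss these neighborhoods, and put $\epsilon=A/(2|G|)$.

Let $\ell$ be a leaf of a minimal sublamination of $\lambda$. Since $G$
preserves orientation, the stabilizer of $\ell$ acts faithfully on the
line $\ell$. Being finite, it is trivial or generated by one reflection
of this line. All other elements of $G$ move $\ell$ to other leaves.
Hence $\ell$ contains a half-leaf whose $|G|$ translates are pairwise
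disjoint. Its image in the oriented surface $X/G$ is an injective
geodesic ray $r$ that misses the cone points.

Let $\tau$ be a compact geodesic arc in $X/G$, perpendicular to $r$ and
centered at the initial point $x_0$ of $r$. Take $\tau$ so short that it
is embedded, misses the cone points, has its preimage in $U$, and, by
(L2), meets $r$ only at angles differing from $\pi/2$ by less than
$\epsilon$. Let $x_0,x_1,x_2,\dots$ be the successive points at which $r$
meets $\tau$. They are distinct, and by (L4) they accumulate at $x_0$. So
the sequence is not monotone along $\tau$: for some $i$, the point
$x_{i+1}$ does not lie between $x_i$ and $x_{i+2}$.

At two of the three points $x_i,x_{i+1},x_{i+2}$, the ray crosses $\tau$
in the same direction. Join these two points by the segment of $r$ and
the segment of $\tau$ between them. By the choice of $i$, the result is a
simple closed curve $\bar c$. It is geodesic except at two corners.
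Because the crossing directions agree, one corner is a left turn and the
other a right turn. So the sum of the signed exterior angles of $\bar c$
has absolute value less than $2\epsilon$.

The preimage of $\bar c$ in $X$ is a $G$-invariant family of disjoint
simple closed curves in $U$. Each of them, $c$, covers $\bar c$ at most
$|G|$ times, so the sum $\theta$ of its signed exterior angles satisfies
\[
|\theta|<2\epsilon|G|=A.
\]
If $c$ bounded a disc or a once-punctured disc $\Delta$, the
Gauss--Bonnet formula would give
$|\theta|=2\pi\chi(\Delta)+\operatorname{area}(\Delta)$. For a disc this
is at least $2\pi>A$. For a punctured disc it is at least $A$, since
$\Delta$ then contains one of the cusp neighborhoods. Hence $c$ is
essential.
\end{proof}

\section{$\Mod(S)$: basic definitions}

The group $\Mod(S)$ consists of the isotopy classes of
orientation-preserving homeomorphisms of $S$. A \emph{curve} is an
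isotopy class of essential simple closed curves, and $i(\cdot,\cdot)$
denotes geometric intersection number. A \emph{multicurve} is a nonempty
finite set of curves with pairwise intersection number zero.

The vertices of $C(S)$ are the curves. Two distinct curves are adjacent
when their intersection number is $0$, except on the once-punctured torus
and the four-punctured sphere, where it must be $1$ and $2$ respectively.
As in \cite{Liang}, points of $C(S)$ are always vertices. The graph is
connected, and $\Mod(S)$ preserves its path metric $d_S$. In every case
\begin{equation}\label{adj}
i(\alpha,\beta)=0\ \Longrightarrow\ d_S(\alpha,\beta)\leq 1
\ \Longrightarrow\ i(\alpha,\beta)\leq 2.
\end{equation}

The right Dehn twists $T_\alpha$ satisfy $fT_\alpha f^{-1}=T_{f\cdot\alpha}$
for $f\in\Mod(S)$, and the twists about the curves of a multicurve form
a basis of a free abelian group \cite[Chapter 3]{FM}. We also use two
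classical theorems on finite subgroups.

\begin{theorem}[Nielsen realization \cite{Kerckhoff,Wolpert}]\label{nielsen}
Every finite subgroup of $\Mod(S)$ is realized by a group of isometries
of some complete finite-area hyperbolic metric on $S$.
\end{theorem}

\begin{theorem}[{see \cite{Bridson}, or \cite[Section 7.4]{FM} for closed $S$}]\label{finite}
The finite subgroups of $\Mod(S)$ fall into finitely many conjugacy
classes.
\end{theorem}

We need Theorem \ref{finite} only for subgroups $H$ that preserve no
multicurve, and for these the reason is short. By the collar lemma, the
simple closed geodesics shorter than a universal constant are pairwise
disjoint, so an $H$-invariant metric has none. By Mumford's compactness
theorem, a conjugate of $H$ then fixes a point in a compact subset of
Teichm\"uller space that does not depend on $H$. By proper discontinuity,
only finitely many mapping classes fix a point of that subset.

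\section{Main theorem and proof}

Given a complete finite-area hyperbolic metric on $S$, we identify each
curve with its geodesic representative. A sequence of curves
$(\alpha_n)$ \emph{escapes} if $d_S(\alpha_n,c)\to\infty$ for one, and
hence every, curve $c$. The next lemma is the observation from the
introduction.

\begin{lemma}\label{limit}
Let $(\alpha_n)$ and $(\beta_n)$ be escaping sequences converging to
laminations $\lambda$ and $\lambda'$. If $d_S(\alpha_n,\beta_n)$ is
bounded, then every minimal sublamination $\mu$ of $\lambda$ is a
sublamination of $\lambda'$.
\end{lemma}

\begin{proof}
Join $\alpha_n$ to $\beta_n$ by $k$ steps of length at most $1$, with $k$
independent of $n$. Each of the intermediate sequences escapes, and by
(L1) we may pass to a subsequence along which they all converge. By
induction on $k$, it suffices to treat the case
$d_S(\alpha_n,\beta_n)\leq 1$.

First, $\mu$ meets $\lambda'$. Otherwise Lemma \ref{key}, applied to
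$\mu$ and the trivial group, gives an essential simple closed curve $c$
in the open set $S\setminus\lambda'$. For large $n$ the geodesic
$\beta_n$ misses the compact set $c$, so $d_S(\beta_n,c)\leq 1$ by
\eqref{adj}. This is impossible, since $(\beta_n)$ escapes.

Second, $\mu$ does not cross $\lambda'$ transversely. Suppose it crosses
a short arc $\sigma$ of a leaf of $\lambda'$ at an interior point. By
(L4), some compact geodesic path $\rho$ in a leaf of $\mu$ crosses the
interior of $\sigma$ transversely at three different interior times. (If
the leaf is closed, $\rho$ runs around it several times.) By (L2), there
are geodesic paths $\rho_n$ in $\alpha_n$ and $\sigma_n$ in $\beta_n$
that converge to $\rho$ and $\sigma$ in the $C^1$ sense. For large $n$,
then, $\rho_n$ crosses $\sigma_n$ transversely at three different times.
The length of $\alpha_n$ tends to infinity, because only finitely many
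closed geodesics have length below a given bound. So $\rho_n$ is embedded
for large $n$, and the three crossing points are distinct. Geodesics
realize intersection number, so $i(\alpha_n,\beta_n)\geq 3$, contrary to
\eqref{adj}.

Thus $\mu$ and $\lambda'$ share a leaf. This leaf is dense in $\mu$, so
$\mu\subset\lambda'$. Since there are no transverse crossings, every leaf
of $\mu$ is a leaf of $\lambda'$.
\end{proof}

\begin{lemma}\label{reducible}
If $H$ is a finite subgroup of $\Mod(S)$ and $C_H^R$ is unbounded, then
$H$ preserves a multicurve.
\end{lemma}

\begin{proof}
By Theorem \ref{nielsen}, choose a hyperbolic metric on which $H$ acts by
isometries. By (L1), some escaping sequence $(\alpha_n)$ in $C_H^R$
converges to a lamination $\lambda$. Let $\mu$ be a minimal sublamination
of $\lambda$. For $h\in H$, the sequence $(h\cdot\alpha_n)$ escapes,
converges to $h\cdot\lambda$, and satisfies
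$d_S(h\cdot\alpha_n,\alpha_n)\leq R$. By Lemma \ref{limit}, the minimal
sublamination $h\cdot\mu$ of $h\cdot\lambda$ is a sublamination of
$\lambda$. Therefore $\bigcup_{h\in H}h\cdot\mu$ is an $H$-invariant
lamination. Apply Lemma \ref{key} to it with $G=H$. The isotopy classes
of the resulting curves form an $H$-invariant multicurve.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $f\in\Mod(S)$ we have $C_{fHf^{-1}}^R=f\cdot C_H^R$. So by Theorem
\ref{finite}, $\diam(C_H^R)$ takes only finitely many values in
$[0,\infty]$ as $H$ ranges over the finite subgroups that preserve no
multicurve. (We set $\diam\emptyset=0$.) By Lemma \ref{reducible}, all of
these values are finite. Choose $D$ larger than all of them; it depends
only on $R$ and $S$.

If $H$ is finite and $\diam(C_H^R)\geq D$, then $H$ preserves a
multicurve $\Gamma$. The product $T=\prod_{\alpha\in\Gamma}T_\alpha$ of
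commuting twists has infinite order, and for every $h\in H$,
\[
hTh^{-1}=\prod_{\alpha\in\Gamma}T_{h\cdot\alpha}=T.
\]
Hence the centralizer of $H$ is infinite.
\end{proof}

\end{document}
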